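\documentclass[11pt,reqno]{amsproc}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uo}{{\underline{\omega}}}

\title{A short proof of exponential mixing for the Pierrehumbert model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blumenthal, Coti Zelati and Gvalani proved that alternating sine shears with independent uniform phases mix exponentially fast on the two-dimensional torus, for every duration of the shears. We give a short proof of their theorem that uses only Fourier series. The expected energy spectrum of a scalar evolves by a random walk on the nonzero frequencies. A one-dimensional uncertainty inequality, applied in two complementary cones, shows that one period of this walk is a strict contraction of $\ell^2$. The argument needs no Lyapunov exponents, controllability or Harris theorem, and it gives an explicit rate.
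\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A scalar $\rho$ carried by a divergence-free velocity field $u$ on the torus $\T^2=(\R/2\pi\Z)^2$ solves
\begin{equation}\label{eq:transport}
\partial_t\rho+u\cdot\nabla\rho=0 .
\end{equation}
Its $L^2$ norm is conserved, but its energy may move to higher and higher frequencies. For mean-free $\rho$, this is detected by the decay of negative Sobolev norms \cite{MMP}. When $u$ is uniformly Lipschitz, the decay is at best exponential. Exponential rates were attained by flows adapted to the initial datum in \cite{YZ,ACM}, by a single flow of limited regularity in \cite{EZ}, and by solutions of the stochastic Navier--Stokes equations in \cite{BBPS}. Blumenthal, Coti Zelati and Gvalani \cite{BCZG} then obtained an example with uniform bounds on all spatial derivatives, by proving that a model of Pierrehumbert \cite{P} mixes exponentially. The purpose of this note is to give an elementary proof of their result.

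\subsection{The Pierrehumbert model}\label{sub:model}

Fix any $\tau>0$. The velocity field is, in turn, $(\sin(x_2-\beta),0)$ and $(0,\sin(x_1-\beta))$. Each shear runs for a time $\tau$ and receives a new random phase $\beta$. The time-$\tau$ maps of the two shears are
\[
f^H_\beta(x)=\big(x_1+\tau\sin(x_2-\beta),\,x_2\big),\qquad
f^V_\beta(x)=\big(x_1,\,x_2+\tau\sin(x_1-\beta)\big).
\]
Let $\Omega=([0,2\pi)^2)^{\N}$ carry the product of uniform measures, and write its elements as $\uo=(\omega_1,\omega_2,\ldots)$ with $\omega_j=(\omega_j^1,\omega_j^2)$. The flow map at time $2n\tau$ is the area-preserving diffeomorphism
\[
f^n_\uo=f_{\omega_n}\circ\cdots\circ f_{\omega_1},\qquad
f_{\omega_j}=f^V_{\omega_j^2}\circ f^H_{\omega_j^1}.
\]

\begin{thm}[{\cite[Theorem 1.1]{BCZG}}]\label{thm:main}
Let $\tau,q,s>0$. There are a constant $\alpha>0$ and a random variable $D:\Omega\to[1,\infty)$ with $\E D^q<\infty$ such that, almost surely,
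\begin{equation}\label{eq:main}
\left|\int_{\T^2}\varphi(x)\,\psi\circ f^n_\uo(x)\dd x\right|
\le D(\uo)\,\ee^{-\alpha n}\|\varphi\|_{H^s}\|\psi\|_{H^s}
\end{equation}
for all $n\ge0$ and all mean-free $\varphi,\psi\in H^s(\T^2)$.
\end{thm}

Solutions of \eqref{eq:transport} satisfy $\rho(2n\tau)\circ f^n_\uo=\rho(0)$. Taking $\varphi=\rho(0)$ in \eqref{eq:main} therefore gives the exponential decay of $\|\rho(2n\tau)\|_{H^{-s}}$.

\subsection{A framework in frequency space}\label{sub:framework}

The proof rests on two observations.

\begin{itemize}
\item[(a)] \textbf{The expected energy spectrum obeys a closed equation.}
Averaging over a uniform phase removes all interference between Fourier modes. As a result, one period acts on the expected energy spectrum by a product $HV$ of two operators on sequences indexed by $\Z^2\setminus\{0\}$. On each line $k_1=m$, the operator $H$ is a convolution with steps of size comparable to $\tau|m|$. The operator $V$ is its mirror image.

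\item[(b)] \textbf{The product $HV$ is a strict contraction of $\ell^2$.}
Each factor has norm one. However, a sequence on the line $k_1=m$ that is barely damped by $H$ must be spread over many more than $|m|$ sites, so it lies mostly outside the cone $|k_2|\le|k_1|$. For the same reason, a sequence that is barely damped by $V$ lies mostly outside the cone $|k_1|\le|k_2|$. The two cones cover the lattice, so no sequence can do both.
\end{itemize}

Together, these show that the correlation of any two Fourier modes is exponentially small in mean square. A frequency cutoff then yields \eqref{eq:main}.

\subsection{Discussion}\label{sub:discussion}

The proof in \cite{BCZG} follows pairs of particles. It obtains a positive Lyapunov exponent from Furstenberg's criterion, constructs a drift function by perturbing the projective semigroup, and verifies the hypotheses of Harris' theorem for three Markov chains. At large amplitude, which in our normalization means large $\tau$, the drift function can be written down explicitly \cite{CIS}, and quantitative forms of Harris' theorem give explicit rates \cite{Son,LS}. A different general theory is due to DeWitt and Dolgopyat \cite{DD}. They prove an essential spectral gap on Sobolev spaces for conservative systems that are coexpanding on average, and they check that the Pierrehumbert model is such a system.

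The closest earlier work on this model is that of Blumenthal and Cooperman \cite{BC}. They give a self-contained proof of exponential mixing in Fourier space, and they also study how the shears move energy out of cones of frequencies. Their result allows more general profiles and phase distributions, but requires the amplitude to be sufficiently large. The argument below covers every $\tau>0$, as Theorem~\ref{thm:main} demands.

Several of our ingredients are known. Closed equations for second moments, as in (a), are classical for homogeneous renewing flows; see for instance Haynes and Vanneste \cite{HV}. For transport noise that is white in time, Luo, Tang and Zhao \cite{LTZ} proved mixing by showing that the expected energy spectrum decays in $\ell^p$, using a discrete Poincar\'e inequality. Their strategy is the closest to ours in outline. Playing two transverse shears against each other on the punctured lattice is the idea behind the expanders of Margulis and Gabber--Galil \cite{M,GG}. The uncertainty inequality we use is the elementary one found in Donoho and Stark \cite{DS}. The passage from second moments to almost-sure bounds comes from Dolgopyat, Kaloshin and Koralov \cite{DKK} and was used in \cite{BBPS,BCZG}; we give a shortened version. Our contribution is the proof of (b) in Proposition~\ref{prop:gap}, which replaces all of the dynamical arguments. None of the works just cited is needed to follow the proof.

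The method uses the uniform distribution of the phases and the shear structure. It does not replace the criteria developed in \cite{BCZG} for verifying the ergodicity of general random systems.

\subsection*{Organization of the paper}

Section~\ref{sec:mixing} reduces almost-sure mixing to a second moment bound. Section~\ref{sec:gap} proves the contraction estimate (b) for a general family of convolutions. Section~\ref{sec:application} verifies (a), applies these two results to the Pierrehumbert model, and concludes.

\subsubsection*{Notation}
Integrals over $\T=\R/2\pi\Z$ and over $\T^2$ are taken with respect to Lebesgue measure normalized to have mass one. We write $e_k(x)=\ee^{ik\cdot x}$ and $\hat g(k)=\int g\,e_{-k}\dd x$. For mean-free $g$ we set $\|g\|_{H^s}^2=\sum_{k\ne0}|k|^{2s}|\hat g(k)|^2$. Other standard conventions only change $D$ by a constant factor.

\section{Almost-sure mixing from second moments}\label{sec:mixing}

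In this section, $f^n_\uo$ may be any sequence of random area-preserving diffeomorphisms of $\T^2$.

\begin{prop}\label{prop:moments}
Suppose that, for some $\gamma\in(0,1)$,
\begin{equation}\label{eq:modes}
\E\left|\int e_k\,(e_l\circ f^n_\uo)\dd x\right|^2\le\gamma^n
\qquad\text{for all }k,l\in\Z^2\setminus\{0\}\text{ and }n\ge0 .
\end{equation}
Then the conclusion of Theorem~\ref{thm:main} holds for all $q,s>0$, with
\begin{equation}\label{eq:alpha}
\alpha=\frac{s\log(1/\gamma)}{2(s+2)\max\{q,2\}} .
\end{equation}
\end{prop}

\begin{proof}
Since $D$ will be at least $1$, we may assume that $q\ge2$. Let $X_n(\uo)$ be the supremum of $|\int\varphi\,(\psi\circ f^n_\uo)\dd x|$ over mean-free $\varphi,\psi$ in the unit ball of $H^s$. It is measurable because $H^s$ is separable. Composition with $f^n_\uo$ is an isometry of $L^2$, so $X_n\le1$.

Let $R\ge1$. Discarding the frequencies $|k|>R$ changes each of $\varphi$ and $\psi$ by at most $R^{-s}$ in $L^2$. Applying the Cauchy--Schwarz inequality to the remaining frequencies, we get
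\[
X_n\le 2R^{-s}+\bigg(\sum_{0<|k|,|l|\le R}\Big|\int e_k\,(e_l\circ f^n_\uo)\dd x\Big|^2\bigg)^{1/2}.
\]
The sum has at most $(8R^2)^2$ terms. By \eqref{eq:modes}, the choice $R=\gamma^{-n/(2s+4)}$ gives
\begin{equation}\label{eq:Xn}
\E X_n^q\le\E X_n^2\le 8R^{-2s}+128R^4\gamma^n=136\,\gamma^{ns/(s+2)}=136\,\ee^{-2q\alpha n}.
\end{equation}
Set $D=\max\{1,\sup_{n\ge0}\ee^{\alpha n}X_n\}$. Then
\[
\E D^q\le1+\sum_{n\ge0}\ee^{q\alpha n}\,\E X_n^q\le1+136\sum_{n\ge0}\ee^{-q\alpha n}<\infty .
\]
The bound \eqref{eq:main} holds by the definition of $D$. On the null set where $D$ is infinite, we redefine it to be $1$.
\end{proof}

\begin{rmk}
The same proof gives the abstract statement \cite[Theorem 1.4]{BCZG}, which we do not need here. That statement concerns volume-preserving random maps of a closed manifold. Its hypotheses, in their precise form, include the geometric ergodicity of the two-point kernel $P^{(2)}$ with respect to an integrable weight. For real mean-free $\varphi$ and $\psi$, this gives
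\[
\E\left|\int\varphi\,(\psi\circ f^n_\uo)\dd x\right|^2
=\iint(\varphi\otimes\varphi)\,(P^{(2)})^n(\psi\otimes\psi)\dd x\dd y
\le C\gamma^n\|\varphi\|_\infty^2\|\psi\|_\infty^2 .
\]
Use mean-free orthonormal eigenfunctions of the Laplacian in place of the $e_k$. The number and the supremum norms of those with eigenvalue at most $R^2$ are polynomially bounded in $R$, by Weyl's law and the Sobolev embedding. The term $128R^4$ in \eqref{eq:Xn} thus becomes $CR^N$ for some $N$, and only the value of $\alpha$ and the constants change.
\end{rmk}

\section{A spectral gap for alternating convolutions}\label{sec:gap}

Let $\ell^2_0$ be the space of square-summable sequences $a:\Z^2\to\mathbb{C}$ with $a(0,0)=0$. All operator norms below refer to this space. We take Fourier series along each line $k_1=m$:
\[
\tilde a_m(z)=\sum_{j\in\Z}a(m,j)\,\ee^{ijz},\qquad z\in[-\pi,\pi],
\qquad\text{so that}\qquad
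\|a\|^2=\sum_{m\in\Z}\int_\T|\tilde a_m(z)|^2\dd z .
\]
By a \emph{symbol} we mean a family $\mu=(\mu_m)_{m\in\Z}$ of measurable functions $\mu_m:[-\pi,\pi]\to[-1,1]$ with $\mu_0\equiv1$. A symbol defines an operator $H$, which multiplies each $\tilde a_m$ by $\mu_m$. It also defines an operator $V$, obtained from $H$ by exchanging the coordinates $k_1$ and $k_2$. Both leave the value at the origin unchanged, because $\mu_0\equiv1$. By Parseval's identity, both are self-adjoint operators on $\ell^2_0$ of norm at most one.

\begin{prop}\label{prop:gap}
Let $\eps\in(0,\frac12)$ and $\theta\in(0,1)$, and let $\mu$ be a symbol such that
\begin{equation}\label{eq:damping}
|\mu_m(z)|\le\theta\qquad\text{whenever }z\in[-\pi,\pi]\text{ and }|mz|>\pi\eps^2/3 .
\end{equation}
Then
\begin{equation}\label{eq:gap}
\|HV\|\le\gamma:=1-(1-\theta)^2(1-2\eps)<1 .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step (1): splitting.} Let $I_m=\{z\in[-\pi,\pi]:|mz|\le\pi\eps^2/3\}$. Define
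\[
\mu_m'=\mu_m''=\mu_m\quad\text{on }I_m,\qquad\qquad
\mu_m'=\mu_m/\theta,\quad\mu_m''=0\quad\text{off }I_m .
\]
By \eqref{eq:damping}, both $\mu'$ and $\mu''$ are symbols, and $\mu=\theta\mu'+(1-\theta)\mu''$. With the corresponding operators,
\[
HV=\big(\theta H'+(1-\theta)H''\big)\big(\theta V'+(1-\theta)V''\big).
\]
This is a convex combination of four operators of norm at most one, in which $H''V''$ has weight $(1-\theta)^2$. It therefore suffices to prove that $\|H''V''\|\le2\eps$.

\smallskip
\noindent\textbf{Step (2): one cone.} We claim that
\begin{equation}\label{eq:cone}
\|H''a\|\le\eps\|a\|\qquad\text{if $a\in\ell^2_0$ is supported in }\{|k_2|\le|k_1|\}.
\end{equation}
Such an $a$ vanishes on the line $k_1=0$. For $m\ne0$, the sum defining $\tilde a_m$ has at most $2|m|+1\le3|m|$ terms, and $I_m$ has normalized measure $\eps^2/(3|m|)$. By the Cauchy--Schwarz inequality,
\[
\int_\T|\mu_m''\tilde a_m|^2\dd z
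\le\frac{\eps^2}{3|m|}\,\sup_z|\tilde a_m(z)|^2
\le\eps^2\sum_j|a(m,j)|^2 .
\]
Summing over $m$ proves \eqref{eq:cone}.

\smallskip
\noindent\textbf{Step (3): both cones.} Let $\Pi$ be multiplication by the indicator of $\{|k_2|\le|k_1|\}$. By \eqref{eq:cone} and its mirror image, $\|H''\Pi\|\le\eps$ and $\|V''(1-\Pi)\|\le\eps$. Taking the adjoint in the second bound gives $\|(1-\Pi)V''\|\le\eps$. Hence
\[
\|H''V''\|\le\|H''\Pi\|\,\|V''\|+\|H''\|\,\|(1-\Pi)V''\|\le2\eps .\qedhere
\]
\end{proof}

\section{Application to Pierrehumbert}\label{sec:application}

\subsection{Evolution of the energy spectrum}

For $m\in\Z$, expand
\[
\ee^{im\tau\sin y}=\sum_{j\in\Z}c_m(j)\,\ee^{ijy},\qquad\text{and set}\qquad p_m(j)=|c_m(j)|^2 .
\]
By Parseval's identity, $p_m$ is a probability distribution on $\Z$. Define
\begin{equation}\label{eq:HV}
Ha(k)=\sum_jp_{k_1}(j)\,a(k_1,k_2-j),\qquad
Va(k)=\sum_jp_{k_2}(j)\,a(k_1-j,k_2).
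\end{equation}

\begin{lem}\label{lem:energy}
For every $g\in L^2(\T^2)$ and $n\ge0$, we have
$\E\,\big|\widehat{g\circ f^n_\uo}\big|^2=(HV)^n|\hat g|^2$ pointwise on $\Z^2$.
\end{lem}

\begin{proof}
A change of variable in $x_1$ gives
\[
\widehat{g\circ f^H_\beta}(k)
=\int g(x)\,\ee^{ik_1\tau\sin(x_2-\beta)}\,\ee^{-ik\cdot x}\dd x
=\sum_jc_{k_1}(j)\,\hat g(k_1,k_2-j)\,\ee^{-ij\beta}.
\]
Parseval's identity in the variable $\beta$ yields the first of the identities
\[
\int_\T\big|\widehat{g\circ f^H_\beta}\big|^2\dd\beta=H|\hat g|^2,\qquad
\int_\T\big|\widehat{g\circ f^V_\beta}\big|^2\dd\beta=V|\hat g|^2,
\]
and the second follows by symmetry. Now write
\[
g\circ f^n_\uo=g\circ f^V_{\omega_n^2}\circ f^H_{\omega_n^1}\circ\cdots\circ f^V_{\omega_1^2}\circ f^H_{\omega_1^1}.
\]
The phases are independent and uniform. Integrating them out in the order $\omega_1^1,\omega_1^2,\ldots,\omega_n^1,\omega_n^2$, by Tonelli's theorem, proves the lemma.
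\end{proof}

\subsection{The symbol of a sine shear}

\begin{lem}\label{lem:symbol}
The operators \eqref{eq:HV} are given by a symbol $\mu$. For every $\tau>0$ and $\eps\in(0,\frac12)$, this symbol satisfies \eqref{eq:damping} for some $\theta\in(0,1)$.
\end{lem}

\begin{proof}
Convolution with $p_m$ multiplies $\tilde a_m$ by $\mu_m(z)=\sum_jp_m(j)\ee^{ijz}$. By Parseval's identity and the formula $\sin(y+z)-\sin y=2\sin(z/2)\cos(y+z/2)$,
\[
\mu_m(z)=\int_\T\ee^{im\tau(\sin(y+z)-\sin y)}\dd y=J_0\big(2m\tau\sin(z/2)\big),
\]
where
\[
J_0(t)=\int_\T\ee^{it\cos y}\dd y=\frac1\pi\int_{-1}^1\frac{\cos(tv)}{\sqrt{1-v^2}}\dd v
\]
is the Bessel function of order zero. The last expression is an average of $\cos(tv)$ against a probability density. It shows that $J_0$ is real and continuous, that $J_0(0)=1$, and that $|J_0(t)|<1$ for $t\ne0$. In particular, $\mu$ is a symbol. Moreover, $J_0(t)\to0$ as $|t|\to\infty$ by the Riemann--Lebesgue lemma. Hence there is $\theta\in(0,1)$ such that
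\begin{equation}\label{eq:theta}
|J_0(t)|\le\theta\qquad\text{for all }|t|\ge2\tau\eps^2/3 .
\end{equation}
Finally, $|\sin(z/2)|\ge|z|/\pi$ on $[-\pi,\pi]$. So $|mz|>\pi\eps^2/3$ implies $|2m\tau\sin(z/2)|\ge2\tau\eps^2/3$, and \eqref{eq:damping} follows.
\end{proof}

\subsection{Almost-sure exponential mixing for the Pierrehumbert model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=\frac14$. By Lemma~\ref{lem:symbol} and Proposition~\ref{prop:gap}, we have $\|HV\|\le\gamma<1$ on $\ell^2_0$. Let $k,l\ne0$. The energy spectrum of $e_l$ is the unit vector $\delta_l\in\ell^2_0$, so Lemma~\ref{lem:energy} gives
\[
\E\left|\int e_k\,(e_l\circ f^n_\uo)\dd x\right|^2
=\big((HV)^n\delta_l\big)(-k)\le\|HV\|^n\le\gamma^n .
\]
This is \eqref{eq:modes}, and Proposition~\ref{prop:moments} completes the proof.
\end{proof}

\begin{rmk}
The rate is explicit. For every $\tau>0$, the proof gives \eqref{eq:alpha} with
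\[
\gamma=1-\tfrac12\Big(1-\sup_{|t|\ge\tau/24}|J_0(t)|\Big)^2 .
\]
For large $\tau$ it is better to let $\eps$ depend on $\tau$. The classical bound $|J_0(t)|\le(2/(\pi|t|))^{1/2}$ \cite[Theorem 7.31.2]{Sz} shows that \eqref{eq:theta} holds with $\eps=\theta=\tau^{-1/4}$ when $\tau>16$. Then \eqref{eq:gap} gives $\gamma\le2\theta+2\eps=4\tau^{-1/4}$. The rate $\alpha$ thus grows like $\log\tau$, which for the present model recovers the growth obtained in \cite{BC}.
\end{rmk}

\end{document}
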